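# Transfinite Weights for Intersection Types and (Positive) Almost-Sure Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago, Faggian and Ronchi Della Rocca showed that the termination probability and the expected runtime of a probabilistic λ-term are suprema over its intersection type derivations. We strengthen this characterisation in two ways. A *single* derivation, possibly infinite, gives both quantities exactly, together with the distribution of the runtime. Moreover, the characterisation extends to terms with demonic and angelic choice, even countably branching. For such terms, positive almost-sure termination asks for a finite expected runtime against each scheduler, with no uniform bound. We prove that it is equivalent to typability with a weight in the long ray, where addition is natural sum and $\frac12\omega=\omega$. The argument also shows that the underlying game is determined. The property is $\Pi^1_1$-complete with binary choices and $\Game\Sigma^0_2$-complete with countable ones, so no arithmetical condition on finite derivations can capture it.

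## 1 Introduction

A randomised program may have infinite runs and still count as terminating. One can require these runs to have probability zero, which is *almost-sure termination* (AST). One can also require the expected number of steps to be finite, which is *positive almost-sure termination* (PAST). Neither property is recursively enumerable [KKM19].

***Types and Probabilistic Termination.*** Dal Lago, Faggian and Ronchi Della Rocca [DFR21] described both properties with one system of intersection types. Their main theorem states that every closed term $M$ of a call-by-value λ-calculus with fair choice satisfies

$$\mathtt{PTerm}(M)=\sup\{\|\mathtt a\| \mid\ \vdash^w M:\mathtt a\text{ tight}\},\qquad \mathtt{ETime}(M)=\sup\{w\mid\ \vdash^w M:\mathtt a\text{ tight}\}. \tag{1}$$

Here $\mathtt{PTerm}$ is the probability of termination and $\mathtt{ETime}$ the expected runtime. Later systems cover continuous sampling [BO21] and other algebraic effects [GTV24], again approximating infinite behaviour from below. The weight of a derivation in (1) is only a lower bound, so it does not certify PAST.

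***The Effect of Nondeterminism.*** When a scheduler resolves some choices, PAST splits in two. The expected runtimes may have a common finite bound, which is *bounded* almost-sure termination (BAST), or each of them may merely be finite. Real-valued ranking supermartingales characterise the former [ADY20]. The latter keeps the name PAST and is much harder. Majumdar and Sathiyanarayana [MS24] proved it $\Pi^1_1$-complete for imperative programs with binary demonic choice. They also gave a complete proof rule, which is sound for programs in a special normal form but not for general programs.

***Some Questions.*** Can one derivation attain both quantities in (1)? Can types characterise PAST under nondeterminism, without transforming the program? What happens if some choices are angelic?

***Contributions.*** We answer these questions for the calculus of [DFR21] extended with demonic and angelic choice, binary or countable.

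- In one type system, each of AST, BAST and PAST is equivalent to the existence of a single derivation with a suitable weight. Without angelic choice, one derivation gives $\mathtt{PTerm}$ and $\mathtt{ETime}$ exactly. On the original calculus it also gives the whole runtime distribution (Theorem 12).
- With rational weights and finite derivations, the same rules yield both equations of (1) for all terms whose choices are binary (Theorem 14). No extension of the system of [DFR21] by rules for choice can do this (Proposition 1).
- The main new ingredient is that the usual ranking inequality, read in the long ray, is sound and complete for PAST, with no normal form. If it has no solution, one demonic strategy makes the expected runtime infinite against all angelic ones (Theorem 9).
- We determine the complexity of PAST in the presence of both players, and the ordinals needed when choices are binary (Theorems 15 and 16).

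## 2 An Informal Look at Weights and Nondeterminism

We write $M\oplus N$ for fair choice. The choice $\mathtt{ang}(M,N)$ is made by Angel, who favours termination, and $\mathtt{dem}(M,N)$ by her opponent Demon. As usual, $I=\lambda x.x$.

### 2.1 Why the Original Rules Do Not Suffice

In [DFR21], the cost of using an argument is charged to the derivation of that argument, and costs are combined linearly. A minimum cannot be computed in this way.

**Proposition 1.** *Add to the system of [DFR21, §4.1] any rules whose conclusions type terms $\mathtt{ang}(M,N)$. If tight weights are always lower bounds on Angel's optimal runtime, then for some term their supremum is strictly below that runtime.*

*Proof.* Let $L_0=I$ and $L_{n+1}=\mathtt{let}\ y=I\ \mathtt{in}\ L_n$. Put

$$P_{m,n}=\mathtt{let}\ f=(\lambda x.\lambda y.\mathtt{ang}(xI,yI))(\lambda z.L_m)\ \mathtt{in}\ f(\lambda z.L_n).$$

Its optimal runtime is $5+\min(m,n)$.

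A derivation of $\vdash^v L_n:\mathtt b$ uses only the old rules. Each let that it traverses contributes exactly $1$, since $y$ is unused. If it traverses all of them, put $k=n$. Otherwise it stops with the Zero rule, so $\mathtt b=\mathbf 0$ and $v$ is an integer $k\le n$. In both cases $\vdash^{v-k}L_0:\mathtt b$ and $\vdash^{v+k}L_{2n}:\mathtt b$ are derivable.

Take a tight derivation of $P_{n,n}$ with weight $w$. Replace all subderivations for one occurrence of $L_n$ by those for $L_0$, and all subderivations for the other by those for $L_{2n}$. The rules between these subderivations and the conclusion are old rules. They combine weights affinely, with coefficients fixed by the types. The two possible replacements therefore give tight derivations of $P_{0,2n}$ and $P_{2n,0}$ whose weights average to $w$. Hence $w\le5$, whereas $P_{n,n}$ has runtime $5+n$. ∎

We will therefore record weights inside types.

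### 2.2 Why Real Weights Do Not Suffice

**Example 2 (Running Examples).** Let $N$ ask Demon for a number $n$ and then run deterministically for finitely many, but at least $n$, steps. Consider

$$D=\lambda x.(xx\oplus I),\qquad H=\lambda x.(\mathtt{dem}(xx,N)\oplus I),\qquad G=\lambda x.(xx\oplus N).$$

The term $DD$, taken from [DFR21], has expected runtime $4$. The terms $N$ and $HH$ are PAST but not BAST. The term $GG$ is AST but not PAST, because Demon can answer $2^k$ in the copy of $N$ reached after $k$ coin flips.

Both $HH$ and $GG$ run a geometric loop and call $N$ at most once on each run. However, a fixed scheduler can reach only one copy of $N$ from $HH$, and reaches infinitely many from $GG$. Weights must thus *add* unbounded resources across probabilistic branches, while *averaging* ordinary costs. We obtain this by setting $\frac12\omega=\omega$.

## 3 A Probabilistic λ-Calculus with Two Players

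### 3.1 Mathematical Preliminaries

We write $\alpha\mathbin\#\beta$ for the natural (Hessenberg) sum of ordinals. It is associative, commutative and strictly increasing in each argument. The ordinals below any $\omega^\xi$ are closed under it.

The *long ray* $\mathbb L$ is $\omega_1\times[0,\infty)$ with the lexicographic order. We write $(\alpha,r)$ as $\omega\alpha+r$, and call $\alpha$ its *ordinal part* and $r$ its *real part*. Elements with ordinal part $0$ are identified with reals. For $0<p\le1$, define

$$(\omega\alpha+r)+(\omega\beta+s)=\omega(\alpha\mathbin\#\beta)+(r+s),\qquad p(\omega\alpha+r)=\omega\alpha+pr .$$

Adding an absorbing top element $\infty$ gives a complete lattice $\overline{\mathbb L}$, on which both operations are monotone. The infimum of a nonempty subset of $\mathbb L$ is obtained by taking the least ordinal part, and then the infimum of the real parts occurring with it. Countable subsets of $\mathbb L$ have their supremum in $\mathbb L$. In particular, $\sup\mathbb N=\omega<\infty$.

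We put $|w|=w$ if $w$ is real, and $|w|=\infty$ otherwise. Expected runtimes, and their suprema and infima, are always computed in $[0,\infty]$.

### 3.2 The Language

Values, terms and evaluation contexts are given by

$$\begin{aligned}
V,W&::=x\mid\lambda x.M\\
M,N&::=V\mid VW\mid\mathtt{let}\ x=N\ \mathtt{in}\ M\mid M_0\oplus M_1\mid\mathtt{dem}(M_i)_{i\in J}\mid\mathtt{ang}(M_i)_{i\in J}\\
E&::=[\cdot]\mid\mathtt{let}\ x=E\ \mathtt{in}\ M .
\end{aligned}$$

Either $J=\{0,1\}$, or $J=\mathbb N$ and $M_i$ is the Scott numeral $\overline i$. Every term thus has a finite description. A term is *finitary* if all its choices are binary. Omitting $\mathtt{dem}$ and $\mathtt{ang}$ gives the calculus of [DFR21].

### 3.3 The Operational Semantics

Every closed term that is not a value has exactly one of the following forms.

- $E[(\lambda x.M)V]$ or $E[\mathtt{let}\ x=V\ \mathtt{in}\ M]$. It has *kind* $\mathtt{det}$ and one reduct, $E[M\{V/x\}]$.
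- $E[\kappa(M_i)_i]$ with $\kappa\in\{\oplus,\mathtt{dem},\mathtt{ang}\}$. It has kind $\kappa$ and reducts $E[M_i]$.

Unfolding reduction from a closed $M$ gives a countable tree $T$ with root $\star$. A node $h$ carries a term $M_h$ and has children $hi$, and leaves carry values. We write $h\preceq g$ if $g$ is $h$ or a descendant of $h$. Put $\Pr(h)=2^{-k}$, where $k$ counts the proper ancestors of $h$ of kind $\oplus$. The *cost* $c(h)$ is $0$ at leaves and $1$ elsewhere.

A *strategy* $\sigma$ of Angel selects a child of each $\mathtt{ang}$ node. A strategy $\tau$ of Demon does the same for $\mathtt{dem}$ nodes. As in [MS24], strategies are deterministic and may depend on the history. Deleting the subtrees that $\sigma$ or $\tau$ rejects gives trees $T_\sigma$ and $T_\tau$. All our definitions and lemmas about trees apply to these as well.

The *play* of $\sigma,\tau$ from $h$ consists of the nodes $g\succeq h$ reachable from $h$ by following both strategies. It has finitely many nodes at each depth.

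### 3.4 Probabilistic Termination

If $\pi$ is the play of $\sigma,\tau$ from $h$, put

$$\mathtt{PTerm}_{\sigma,\tau}(h)=\sum_{g\in\pi\text{ a leaf}}\frac{\Pr(g)}{\Pr(h)},\qquad \mathtt{ETime}_{\sigma,\tau}(h)=\sum_{g\in\pi}\frac{\Pr(g)}{\Pr(h)}\,c(g).$$

We omit $h$ when it is the root. Define

$$\mathtt{PTerm}(M)=\sup_\sigma\inf_\tau\mathtt{PTerm}_{\sigma,\tau},\qquad \mathtt{ETime}(M)=\inf_\sigma\sup_\tau\mathtt{ETime}_{\sigma,\tau}.$$

Without nondeterminism, these are the quantities in (1).

**Definition 3.** A closed term $M$ is:

- *AST* if some $\sigma$ has $\mathtt{PTerm}_{\sigma,\tau}=1$ for all $\tau$;
- *PAST* if some $\sigma$ has $\mathtt{ETime}_{\sigma,\tau}<\infty$ for all $\tau$;
- *BAST* if $\mathtt{ETime}(M)<\infty$.

Each kind $\kappa$ combines probabilities by an operation $P_\kappa$ and costs by an operation $C_\kappa$:

| $\kappa$ | $\mathtt{det}$ | $\oplus$ | $\mathtt{dem}$ | $\mathtt{ang}$ |
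|---|---|---|---|---|
| $P_\kappa(x_i)_i$ | $x_0$ | $\frac12x_0+\frac12x_1$ | $\inf_i x_i$ | $\sup_i x_i$ |
| $C_\kappa(x_i)_i$ | $x_0$ | $\frac12x_0+\frac12x_1$ | $\sup_i x_i$ | $\inf_i x_i$ |

## 4 Weighted Intersection Types

### 4.1 Weights, Types and Rules

***Weights.*** A *weight system* is a set with two elements $\mathsf{end}$ and $\mathsf{cut}$ and, for each kind $\kappa$, a relation $u\Leftarrow_\kappa(u_i)_i$. We use two such systems.

The *rational system* $\mathcal Q$ serves finitary terms. Its weights are pairs $(p,e)$ of nonnegative rationals, with $\mathsf{end}=(1,0)$, $\mathsf{cut}=(0,0)$ and

$$\big(P_\kappa(p_i)_i,\ 1+C_\kappa(e_i)_i\big)\Leftarrow_\kappa(p_i,e_i)_i .$$

The *transfinite system* $\mathcal T$ serves all terms. Its weights are pairs $(d,w)$ with $d:\omega_1\to[0,1]$ and $w\in\overline{\mathbb L}$. Here $\mathsf{end}=(1,0)$ and $\mathsf{cut}=(0,\infty)$, the first components being constant functions. Put

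$$\|d\|=\sup_\xi d(\xi),\qquad(\triangleright d)(\xi)=\sup_{\eta<\xi}d(\eta),$$

where $\sup\emptyset=0$. With $P_\kappa$ acting pointwise, the relations are

$$\begin{aligned}
\big(\triangleright P_\kappa(d_i)_i,\ 1+C_\kappa(w_i)_i\big)&\Leftarrow_\kappa(d_i,w_i)_i&&\text{for }\kappa\ne\mathtt{ang},\\
(\triangleright d_j,\ 1+w_j)&\Leftarrow_{\mathtt{ang}}(d_i,w_i)_i&&\text{for any index }j.
\end{aligned}$$

***Types.*** Types may be recursive. A derivation comes with a countable set of names $\mathtt A$, each defined by an equation $\mathtt A=\mathcal B\xrightarrow{u}\mathtt a$, where $u$ is a weight. An *intersection type* $\mathcal B$ is a set of names. An *outcome type* $\mathtt a$ is a countable set of pairs $(v,\mathcal A)$ of a weight and an intersection type. A context $\Gamma$ assigns intersection types to variables.

***Typing Rules.*** Judgments have the forms $\Gamma\vdash V:\mathcal A$ and $\Gamma\vdash^uM:\mathtt a$.

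$$\frac{\mathcal A\subseteq\Gamma(x)}{\Gamma\vdash x:\mathcal A}\ \mathrm{Var}\qquad
\frac{\Gamma,x:\mathcal B\vdash^uM:\mathtt a\quad\text{for each }(\mathcal B\xrightarrow{u}\mathtt a)\in\mathcal A}{\Gamma\vdash\lambda x.M:\mathcal A}\ \lambda$$

$$\frac{}{\Gamma\vdash^{\mathsf{cut}}M:\mathtt a}\ \mathrm{Zero}\qquad
\frac{\Gamma\vdash V:\mathcal A\qquad(u,\mathcal A)\in\mathtt a}{\Gamma\vdash^uV:\mathtt a}\ \mathrm{Val}$$

$$\frac{\Gamma\vdash V:\{\mathcal B\xrightarrow{v}\mathtt b\}\qquad\Gamma\vdash W:\mathcal B\qquad\mathtt b\subseteq\mathtt a\qquad u\Leftarrow_{\mathtt{det}}v}{\Gamma\vdash^uVW:\mathtt a}\ @$$

$$\frac{\Gamma\vdash^uN:\{(u_k,\mathcal B_k)\}_k\qquad(\Gamma,x:\mathcal B_k\vdash^{v_k}M:\mathtt a)_k\qquad(u_k\Leftarrow_{\mathtt{det}}v_k)_k}{\Gamma\vdash^u\mathtt{let}\ x=N\ \mathtt{in}\ M:\mathtt a}\ \mathtt{let}$$

$$\frac{(\Gamma\vdash^{u_i}M_i:\mathtt a)_i\qquad u\Leftarrow_\kappa(u_i)_i}{\Gamma\vdash^u\kappa(M_i)_i:\mathtt a}\ \kappa\in\{\oplus,\mathtt{dem},\mathtt{ang}\}$$

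Derivations are well-founded trees, possibly infinitely branching, with no global validity condition. A derivation is *finite* if its tree, its set of names and its outcome types are finite, and its defining equations are acyclic. It is *tight* if it concludes $\vdash^uM:\mathtt t$, where $\mathtt t=\{(\mathsf{end},\emptyset)\}$.

### 4.2 Reading the Rules

An outcome type describes a continuation. The pair $(v,\mathcal A)$ says that the continuation has weight $v$ when given a value of type $\mathcal A$. The weight of a judgment accounts for the term together with such a continuation, and $\mathtt t$ describes the empty continuation.

In $\mathcal T$, the component $w$ bounds the runtime from above. For finite $n$, the number $d(n)$ bounds from below the probability of terminating within $n$ steps. Transfinite arguments are needed for countable demonic choice, as in [AP86]. At an angelic choice only one branch matters, and the others can be typed by Zero.

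### 4.3 A Basic Property

**Lemma 4 (Weighted Subject Reduction).** *Let $M$ be closed, of kind $\kappa$, with reducts $M_i$. If $\vdash^uM:\mathtt a$ and $u\ne\mathsf{cut}$, then $\vdash^{u_i}M_i:\mathtt a$ for some weights with $u\Leftarrow_\kappa(u_i)_i$.*

The proof is in Appendix A.

## 5 Certifying the Runtime: Some Examples

We return to Example 2 and display only the component $w$. The component $d$ is determined by recursion on its argument.

For $DD$, take one name $\mathtt A=\{\mathtt A\}\xrightarrow{3}\mathtt t$. Under $x:\{\mathtt A\}$, the term $xx$ has weight $4$ and $I$ has weight $0$. Hence $xx\oplus I$ has weight $1+\frac12\cdot4=3$. It follows that $\vdash D:\{\mathtt A\}$ and $\vdash^4DD:\mathtt t$. The other component satisfies $d(n)=1-2^{-\lfloor n/2\rfloor}$. This one derivation replaces the infinite family of [DFR21, §5.1].

For $HH$, suppose that $N$ begins with Demon's choice, so that it receives weight $\omega+1$. Take $\mathtt A=\{\mathtt A\}\xrightarrow{\omega+4}\mathtt t$. Then $xx$ has weight $\omega+5$, and $\mathtt{dem}(xx,N)$ has weight $\omega+6$. The body of $H$ has weight $1+\frac12(\omega+6)=\omega+4$, as required. Thus $\vdash^{\omega+5}HH:\mathtt t$.

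For $GG$, a weight $w<\infty$ would have to satisfy $w\ge2+\frac12w+\frac12\omega$. Its ordinal part would satisfy $\alpha\ge\alpha+1$, which is impossible.

## 6 Characterising Termination

### 6.1 Tight Derivations and Annotations

An *annotation* of a tree is a partial map $u$ from nodes to weights, defined at the root and subject to the following conditions. Call $h$ *active* if $u(h)$ is defined and differs from $\mathsf{cut}$.

- An active leaf has weight $\mathsf{end}$.
- If $h$ is active and of kind $\kappa$, then $u$ is defined on all its children and $u(h)\Leftarrow_\kappa(u(hi))_i$.

An annotation is *finite* if its domain is finite.

**Theorem 5.** *In any weight system, a closed term has a tight derivation of weight $u$ iff its tree has an annotation with root weight $u$. The same equivalence holds between finite derivations and finite annotations.*

The proof is in Appendix A. It adapts the correspondence between intersection types and runs of tree automata [Kob09, TK10].

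### 6.2 Soundness

**Lemma 6 (Ranking).** *Let $\pi$ be a play from the root. Let $w:T\to\overline{\mathbb L}$ satisfy $w(\star)<\infty$, and let $\varepsilon:T\to[0,\infty)$ have finite sum $\delta$. Suppose that every non-leaf $h\in\pi$ with $w(h)<\infty$ satisfies*

$$w(h)+\varepsilon(h)\ \ge\ c(h)+\sum_{hi\in\pi}\frac{\Pr(hi)}{\Pr(h)}\,w(hi). \tag{2}$$

*Then the expected runtime of $\pi$ is finite, and is at most $|w(\star)|+\delta$.*

*Proof.* By induction on depth, $w(h)<\infty$ throughout $\pi$. Write $w(h)=\omega\alpha_h+r_h$. By (2), $\alpha_h$ is at least the natural sum of the $\alpha_{hi}$ with $hi\in\pi$. This also holds at leaves, where the sum is empty.

Let $S_n$ be the natural sum of the $\alpha_h$ over the finitely many nodes of $\pi$ at depth $n$. Then $S_0\ge S_1\ge\cdots$, so the sequence is constant from some depth $m$ on. If $w(\star)$ is real, we can take $m=0$.

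Natural sum is strictly increasing. Hence at every node of depth at least $m$, the ordinal $\alpha_h$ *equals* the natural sum of the $\alpha_{hi}$ with $hi\in\pi$. At such nodes, (2) compares real parts:

$$\Pr(h)c(h)\le\Pr(h)r_h-\sum_{hi\in\pi}\Pr(hi)r_{hi}+\varepsilon(h).$$

At leaves this inequality is trivial. Summing over successive depths and telescoping gives

$$\sum_{h\in\pi,\ \mathrm{depth}(h)\ge m}\Pr(h)c(h)\ \le\sum_{h\in\pi,\ \mathrm{depth}(h)=m}\Pr(h)r_h+\delta .$$

Only finitely many nodes of $\pi$ have depth at most $m$, and both claims follow. ∎

**Theorem 7 (Soundness).** *If $\vdash^{(d,w)}M:\mathtt t$ in $\mathcal T$, then there is a $\sigma$ such that, for all $\tau$,*

$$\|d\|\le\mathtt{PTerm}_{\sigma,\tau},\qquad\mathtt{ETime}_{\sigma,\tau}\le|w|,\qquad w<\infty\ \Longrightarrow\ \mathtt{ETime}_{\sigma,\tau}<\infty .$$

*Proof.* Theorem 5 gives an annotation $(d_h,w_h)$, which we extend by $\mathsf{cut}$ to the whole tree. At each active angelic node, let $\sigma$ choose an index $j$ witnessing $\Leftarrow_{\mathtt{ang}}$. Elsewhere $\sigma$ is arbitrary. Fix $\tau$.

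We show $d_h(\xi)\le\mathtt{PTerm}_{\sigma,\tau}(h)$ for all $h$, by induction on $\xi$. This is clear at inactive nodes and at leaves. At other nodes,

$$d_h(\xi)\le\sup_{\eta<\xi}\sum_i\frac{\Pr(hi)}{\Pr(h)}\,d_{hi}(\eta),$$

where the sum ranges over the children allowed by $\sigma$ and $\tau$. The induction hypothesis bounds this by $\mathtt{PTerm}_{\sigma,\tau}(h)$.

If $w=\infty$, the runtime claims are trivial. Otherwise, every node with $w_h<\infty$ is active, so Lemma 6 applies with $\varepsilon=0$. ∎

### 6.3 Completeness

Define a monotone operator $\Phi$ on maps $w:T\to\overline{\mathbb L}$ by $\Phi w(h)=0$ at leaves and

$$\Phi w(h)=c(h)+C_\kappa(w(hi))_i$$

at nodes of kind $\kappa$. The *transfinite runtime* $\rho$ is its least fixed point. By the Knaster–Tarski theorem, $\Phi w\le w$ implies $\rho\le w$. Since $\rho$ is obtained by iterating $\Phi$ from $0$, the value $\rho(h)$ depends only on the subtree at $h$.

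Let $\ell(h)=\sup_\tau\inf_\sigma\mathtt{ETime}_{\sigma,\tau}(h)$. Demon can combine strategies chosen independently in the subtrees of the children of $h$. Hence, at every non-leaf,

$$\ell(h)\ge c(h)+C_\kappa(\ell(hi))_i\qquad\text{in }[0,\infty]. \tag{3}$$

**Lemma 8.** *If $\rho(h)<\infty$, then some $\sigma$ makes $\mathtt{ETime}_{\sigma,\tau}(h)$ finite for all $\tau$. Moreover, at every node,*

$$|\rho(h)|=\ell(h)=\inf_\sigma\sup_\tau\mathtt{ETime}_{\sigma,\tau}(h).$$

*Proof.* Fix $\delta>0$ and positive numbers $\varepsilon(g)$, one for each node, with sum at most $\delta$. At an angelic node $g$ with $\rho(g)<\infty$, let $\sigma$ choose $j$ with $\rho(gj)\le\inf_i\rho(gi)+\varepsilon(g)$. The description of infima in §3.1 shows that such a $j$ exists. Lemma 6, applied to the subtree at $h$, proves the first claim. Letting $\delta\to0$, it also gives

$$\ell(h)\le\inf_\sigma\sup_\tau\mathtt{ETime}_{\sigma,\tau}(h)\le|\rho(h)|.$$

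Now view $\ell$ as a map into $\overline{\mathbb L}$, with $\infty$ as the top element. Where $\ell(h)$ is finite, the right side of (3) has the same value in $[0,\infty]$ and in $\overline{\mathbb L}$. Hence $\Phi\ell\le\ell$, and so $\rho\le\ell$. ∎

The next theorem separates the transfinite values of $\rho$ from $\infty$, a distinction that $\ell$ does not make.

**Theorem 9 (Determinacy of PAST).** *If $\rho(\star)=\infty$, then some $\tau$ has $\mathtt{ETime}_{\sigma,\tau}=\infty$ for all $\sigma$. Consequently,*

$$\rho(\star)<\infty\iff\exists\sigma\,\forall\tau.\ \mathtt{ETime}_{\sigma,\tau}<\infty\iff\forall\tau\,\exists\sigma.\ \mathtt{ETime}_{\sigma,\tau}<\infty .$$

*Proof.* Let $U=\{h\mid\rho(h)=\infty\}$. The set $\mathbb L$ is closed under sums, scaling and countable suprema. Since $\rho=\Phi\rho$, every node of $U$ therefore has a child in $U$. An angelic node of $U$ has all its children in $U$.

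We show that Demon can collect any finite cost while keeping a node of $U$ in reserve, and then we iterate.

*Step 1: collecting cost.* Let $h\in U$, and let $F\subseteq U$ be an antichain of nodes $\succeq h$. The *region* of $(h,F)$ is the set of $g\succeq h$ such that no $f\in F$ satisfies $f\preceq g$. A pair $(\tau,F)$ *collects* $K\ge0$ at $h$ if, for every $\sigma$:

- the play of $\sigma,\tau$ from $h$ contains a node of $F$;
- the nodes of this play that lie in the region contribute at least $K$ to $\mathtt{ETime}_{\sigma,\tau}(h)$.

Taking $F=\{h\}$ collects $0$. Let $b(h)\in[0,\infty]$ be the supremum of the amounts that can be collected at $h$. For $h\in U$ and any child $hj\in U$, we have

$$\begin{aligned}
b(h)&\ge c(h)+b(hj)&&\text{for kinds }\mathtt{det},\mathtt{dem},\\
b(h)&\ge c(h)+\inf_i b(hi)&&\text{for kind }\mathtt{ang},\\
b(h)&\ge c(h)+\tfrac12b(hj)+\tfrac12\ell(hk)&&\text{for kind }\oplus,\text{ where }k=1-j.
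\end{aligned}\tag{4}$$

For the first inequality, move to $hj$ and use a pair for $hj$. For the second, choose a pair for every child, combine the strategies, and take the union of the antichains. For the third, use a pair for $hj$, and in the subtree at $hk$ use strategies whose guarantees approach $\ell(hk)$. The play always contains $hj$, so it still meets the antichain.

*Step 2: $b=\infty$ on $U$.* The tree is countable, so some countable $\gamma$ satisfies $\rho(h)<\omega\gamma$ for all $h\notin U$. Define

$$w(h)=\begin{cases}\rho(h)&\text{if }h\notin U,\\ \omega\gamma+b(h)&\text{if }h\in U\text{ and }b(h)<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

We check that $\Phi w\le w$. Since $w\le\rho$, outside $U$ we have $\Phi w\le\Phi\rho=\rho=w$. It remains to consider $h\in U$ with $b(h)<\infty$.

- *Kinds $\mathtt{det}$ and $\mathtt{dem}$.* By (4), $b(h)\ge c(h)$, and every child in $U$ has $w(hi)\le\omega\gamma+(b(h)-c(h))$. The other children have $w(hi)<\omega\gamma$. Thus $\Phi w(h)\le w(h)$.
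- *Kind $\mathtt{ang}$.* All children lie in $U$, and $\inf_i b(hi)$ is finite by (4). Thus $\Phi w(h)=\omega\gamma+c(h)+\inf_i b(hi)\le w(h)$.
- *Kind $\oplus$.* Choose $hj\in U$ and put $k=1-j$. By (4), both $b(hj)$ and $\ell(hk)$ are finite. Lemma 8 gives $\rho(hk)=\ell(hk)$, so $hk\notin U$ and $w(hk)$ is this real number. Thus
$$\Phi w(h)=\omega\gamma+c(h)+\tfrac12b(hj)+\tfrac12\ell(hk)\le w(h).$$

It follows that $\rho\le w$. Since $\rho=\infty$ on $U$, this forces $b=\infty$ on $U$.

*Step 3: iteration.* For every $h\in U$, choose a pair $(\tau_h,F_h)$ that collects $1/\Pr(h)$. This amount is positive, so $h\notin F_h$. Put $A_0=\{\star\}$ and $A_{n+1}=\bigcup_{h\in A_n}F_h$. Each $A_n$ is an antichain, and the regions of the pairs $(h,F_h)$ with $h\in\bigcup_nA_n$ are pairwise disjoint. Let $\tau$ agree with $\tau_h$ on the region of each such $h$.

Fix $\sigma$. Suppose that the play of $\sigma,\tau$ contains $h\in A_n$. On the region of $h$ and on $F_h$, it coincides with the play of $\sigma,\tau_h$ from $h$. That region therefore contributes at least $1$ to $\mathtt{ETime}_{\sigma,\tau}$, and the play contains a node of $A_{n+1}$. By induction, infinitely many disjoint regions each contribute at least $1$.

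This proves the first claim. The equivalences follow from it and Lemma 8. ∎

For probabilities we need only the following standard fact.

**Lemma 10.** *Let $q:T\to[0,1]$ equal $1$ at leaves and satisfy $q(h)=P_\kappa(q(hi))_i$ elsewhere. Then $\inf_\tau\sup_\sigma\mathtt{PTerm}_{\sigma,\tau}\le q(\star)$.*

*Proof.* Fix positive numbers $\varepsilon(h)$ with sum at most $\delta$. Let $\tau$ choose children with $q(hj)\le q(h)+\varepsilon(h)$. In any resulting play $\pi$, every non-leaf satisfies

$$\sum_{hi\in\pi}\Pr(hi)q(hi)\le\Pr(h)q(h)+\varepsilon(h).$$

Summing over depths below $n$ shows that the leaves of $\pi$ of depth at most $n$ have total probability at most $q(\star)+\delta$. Let $n\to\infty$ and $\delta\to0$. ∎

**Theorem 11 (Completeness).** *For every closed $M$ and every $\sigma$, there is a derivation of $\vdash^{(d,w)}M:\mathtt t$ in $\mathcal T$ with*

$$\|d\|\ge\inf_\tau\mathtt{PTerm}_{\sigma,\tau},\qquad|w|=\sup_\tau\mathtt{ETime}_{\sigma,\tau},$$

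*and with $w<\infty$ whenever $\mathtt{ETime}_{\sigma,\tau}$ is finite for all $\tau$.*

*Proof.* Work in $T_\sigma$, where each angelic node has one child. Let $w_h$ be the transfinite runtime in this tree. Put $d_h=1$ at leaves. At other nodes define, by recursion on $\xi$,

$$d_h(\xi)=\sup_{\eta<\xi}P_\kappa(d_{hi}(\eta))_i . \tag{5}$$

Giving weight $\mathsf{cut}$ to the nodes outside $T_\sigma$ produces an annotation of $T$. Theorem 5 turns it into a derivation. The claims about $w$ are Lemma 8 and Theorem 9, applied to $T_\sigma$.

Each $d_h$ is nondecreasing, so it attains its supremum at a countable ordinal. Since there are countably many nodes, a single $\xi<\omega_1$ satisfies $d_h(\xi)=\|d_h\|$ for all $h$. Evaluating (5) at $\xi+1$ gives $\|d_h\|=P_\kappa(\|d_{hi}\|)_i$. Lemma 10, applied to $T_\sigma$, proves the claim about $d$. ∎

### 6.4 The Correspondence

#### 6.4.1 By a Single Derivation

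**Theorem 12 (Typing and Termination).** *Let $M$ be any closed term, and let $(d,w)$ range over the weights of its tight derivations in $\mathcal T$.*

1. *$\mathtt{PTerm}(M)=\sup\|d\|$ and $\mathtt{ETime}(M)=\inf|w|$.*
2. *$M$ is AST iff some derivation has $\|d\|=1$. It is BAST iff some derivation has $w<\omega$. It is PAST iff some derivation has $w<\infty$.*
3. *If $M$ has no angelic choice, one derivation satisfies both $\|d\|=\mathtt{PTerm}(M)$ and $|w|=\mathtt{ETime}(M)$. If $M$ has no demonic choice either, then in that derivation $d(n)$ is the probability of termination within $n$ steps, for every $n\in\mathbb N$.*

*Proof.* Parts 1 and 2 follow from Theorems 7 and 11. Without angelic choice there is only one $\sigma$, so the derivation of Theorem 11 attains both bounds. Without either form of nondeterminism, (5) says that $d_h(0)$ is $1$ at leaves and $0$ elsewhere, and that at a non-leaf $d_h(n+1)$ is the average of the $d_{hi}(n)$. This is the recurrence for the probability of termination within $n$ steps. ∎

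#### 6.4.2 By Finite Derivations

Suppose that the tree is finitely branching. Annotate the subtree at $h$ in $\mathcal Q$ down to relative depth $n$. Give weight $\mathsf{end}$ to leaves and $\mathsf{cut}$ to the non-leaves at depth $n$. Let $(p_n(h),e_n(h))$ be the resulting weight of $h$.

**Lemma 13.** *In a finitely branching tree, the root weight $(p,e)$ of a finite $\mathcal Q$-annotation satisfies $p\le\mathtt{PTerm}$ and $e\le\mathtt{ETime}$. The sequences $p_n(\star)$ and $e_n(\star)$ increase to $\mathtt{PTerm}$ and $\mathtt{ETime}$.*

*Proof.* Argue by induction from the deepest annotated nodes. If $h$ has weight $(p,e)$, then Angel can guarantee probability $p$ from $h$ by combining her strategies for the children. Also $e\le\ell(h)$, by (3). Together with Lemma 8, this gives both inequalities.

The sequences $p_n(h)$ and $e_n(h)$ are nondecreasing, by induction on $n$. Finite averages, maxima and minima commute with increasing limits. Thus the limit $p_\infty$ satisfies the hypotheses of Lemma 10, and the limit $e_\infty:T\to[0,\infty]$ is a fixed point of $\Phi$. Hence $\mathtt{PTerm}\le p_\infty(\star)$ and $\mathtt{ETime}=|\rho(\star)|\le e_\infty(\star)$. ∎

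Theorem 5 and Lemma 13 give the direct extension of (1).

**Theorem 14.** *Let $M$ be closed and finitary, and let $(p,e)$ range over the weights of its finite tight derivations in $\mathcal Q$. Then $\mathtt{PTerm}(M)=\sup p$ and $\mathtt{ETime}(M)=\sup e$.*

## 7 On the Need for Infinite Derivations

An arithmetical condition on the finite derivations of a term defines an arithmetical set of terms. Theorem 14 gives such a condition for BAST on finitary terms. We now show that none exists for AST or PAST.

A set $X\subseteq\mathbb N$ is $\Game\Sigma^0_2$ if there is a $\Sigma^0_2$ predicate $S(e,x)$ with the following property [Mos09]. Two players alternately choose the entries of $x\in\mathbb N^{\mathbb N}$, and $e\in X$ iff the first player can force $S(e,x)$.

**Theorem 15.** *For finitary terms, AST is $\Sigma^1_1$-complete and PAST is $\Pi^1_1$-complete. For arbitrary terms, PAST is $\Game\Sigma^0_2$-complete.*

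*Proof. Upper bounds.* By Lemma 13, a finitary term is AST iff $p_n(\star)\to1$ in $T_\sigma$ for some $\sigma$. By Theorem 9 and Lemma 13, it is not PAST iff $e_n(\star)\to\infty$ in $T_\tau$ for some $\tau$. These sequences are computable from the strategy, so both conditions are $\Sigma^1_1$.

For an arbitrary term, let the players build a play level by level. In round $n$, the first player gives a number coding choices at the finitely many angelic nodes of depth $n$ reached so far. The second does the same for demonic nodes. We use a coding in which every number denotes a legal move. The first player wins if the resulting play has finite expected runtime, which is a $\Sigma^0_2$ condition. If the term is PAST, she wins by following a witnessing $\sigma$. Otherwise the second player wins by following the strategy of Theorem 9.

*Lower bounds.* Let $S(e,x)$ be $\exists n\forall m\,S_0(e,n,m,x)$, with $S_0$ decidable. Consider a machine with $x$ written in unary on an input tape. For $n=0,1,\dots$ in turn, it searches for an $m$ refuting $S_0$, and signals when it finds one. Then $S(e,x)$ holds iff it signals finitely often.

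Whether the machine signals at step $k$ depends only on the first $k$ input cells. These are determined by the first $k$ entries $s$ of $x$. Call this test $R(s)$. For fixed $e$, a choice-free term computes it in a number of steps polynomial in $k$, because Turing machines can be simulated with polynomial overhead [DA17; DFR21, §6.2].

Let $\mathit{wait}(k)$ be a terminating choice-free computation of at least $2^k$ steps. With a fixed-point combinator, define

$$\begin{aligned}
A(s)&=\mathtt{let}\ y=\mathit{choose}\ \mathtt{in}\ \big(\text{if }R(sy)\text{ then }I\oplus A(sy)\text{ else }A(sy)\big),\\
B(s)&=I\oplus\Big(\mathtt{let}\ y=\mathit{choose}\ \mathtt{in}\ \mathtt{let}\ z=\big(\text{if }R(sy)\text{ then }\mathit{wait}(|s|)\text{ else }I\big)\ \mathtt{in}\ B(sy)\Big).
\end{aligned}$$

Start both from the empty sequence. Each sequence of earlier choices leads to exactly one next choice node, so a pair of strategies determines a single $x$.

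The term $A$ terminates almost surely iff there are infinitely many signals, that is, iff $\neg S(e,x)$. The term $B$ enters round $k$ with probability $2^{-k}$, so the polynomial overheads have finite expectation. Each signal contributes a further finite amount, which is at least $\frac12$. Hence $B$ has finite expected runtime iff $S(e,x)$.

Every $\Pi^1_1$ set has the form $\{e\mid\forall x\in\{0,1\}^{\mathbb N}\,S(e,x)\}$ with $S$ in $\Sigma^0_2$. To see this, code the function quantifier of Kleene's normal form by binary sequences with infinitely many ones (compare [Har86]). Binary angelic choice in $A$ therefore gives $\Sigma^1_1$-hardness of AST, and binary demonic choice in $B$ gives $\Pi^1_1$-hardness of PAST. Alternating countable angelic and demonic choices in $B$ gives $\Game\Sigma^0_2$-hardness. ∎

The $\Pi^1_1$ lower bound is the λ-calculus counterpart of the one in [MS24], and uses their idea of repeatedly stopping with probability $\frac12$. The upper bound shows that binary angelic choice adds no complexity, although the definition of PAST has the form $\exists\sigma\forall\tau$.

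**Theorem 16.** *For a finitary PAST term, the least $w$ in a tight $\mathcal T$-derivation is $\rho(\star)$. Its ordinal part is below $\omega_1^{\mathrm{CK}}$, the first non-recursive ordinal. No smaller ordinal bounds these ordinal parts for all such terms.*

The proof is in Appendix B.

## 8 Two Variations

### 8.1 Higher Moments

Lemmas 6 and 8 and Theorem 9 use only that costs are nonnegative reals that vanish at leaves. Let $f:\mathbb N\to[0,\infty)$ be nondecreasing, with $f(0)=0$ and $f(\infty)=\sup f$. If a non-leaf at depth $n$ costs $f(n+1)-f(n)$, then the expected cost is the expectation of $f$ applied to the runtime.

Replace the component $w$ by a sequence $(w^n)_{n\in\mathbb N}$, constantly $0$ in $\mathsf{end}$ and constantly $\infty$ in $\mathsf{cut}$. Use the rule

$$w^n=(f(n+1)-f(n))+C_\kappa(w_i^{n+1})_i ,$$

with Angel again selecting one branch. For soundness, read component $n$ at depth $n$. For completeness, let $w_h^n$ be the transfinite runtime of the subtree of $T_\sigma$ at $h$, with its clock started at $n$. The runtime claims of Theorem 12 then hold for this expected cost, with $w^0$ in place of $w$. This covers all polynomial and exponential moments.

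### 8.2 Other Languages

The same three results do not depend on λ-terms. Their proofs are also unchanged for biased coins, since $p\,\omega\gamma=\omega\gamma$ for every $p>0$. Consider any countable transition system with binary probabilistic choice and countable nondeterminism. An initial state is PAST iff some map $w$ from states to $\overline{\mathbb L}$ satisfies $\Phi w\le w$ and is below $\infty$ at that state. Indeed, such a map lifts to the unfolded tree, and conversely $\rho(h)$ depends only on the state at $h$. In particular, this rule applies directly to the imperative programs of [MS24].

## 9 Related Work

The closest type system is that of [DFR21], from which we take the base calculus, tightness and the Zero rule. Breuvart and Dal Lago [BD18] had characterised termination probability by intersection types, and Beutner and Ong [BO21] treat continuous distributions. Gavazzo, Treglia and Vanoni [GTV24] give idempotent intersection types for weakly cartesian monads, including cost. Theorem 14 is in the spirit of these approximation results. Dal Lago and Heijltjes [DH26] certify AST with simple types, without aiming at completeness.

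Our typing technique has known sources. Types indexed by automaton states are used by Kobayashi [Kob09], and Tsukada and Kobayashi [TK10] handle untyped recursion schemes with infinite intersections. Accounting for the continuation's cost is familiar from expected-cost analysis [WKH20, ABD21]. The component $d$ is a variant of distribution-valued ranking supermartingales [UHH17, KU25]. What we add is the algebra of transfinite weights and its completeness.

Real-valued ranking arguments for expected runtime are developed in [BG05, FH15, ADY20]. Lexicographic ranking supermartingales [ACN18] average every component and establish AST, whereas we add the leading components. Majumdar and Sathiyanarayana [MS24] showed that PAST requires ordinals, and identified $\omega_1^{\mathrm{CK}}$ as the bound for their rule. Compared with that rule, ours needs no normal form and allows angelic and countable choice.

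The equality of the upper and lower values in Lemma 8 is known for total-reward games [BKN12]. Strong determinacy of almost-sure objectives is proved in [KMSW17]. Theorem 9 concerns a different objective. A PAST term can have infinite value, and finiteness of an expectation is not an event on individual runs.

## 10 Conclusion

With recursive types and weights in the long ray, single derivations characterise AST, BAST and PAST for higher-order programs with probabilistic, demonic and angelic choice. On the calculus of [DFR21], one derivation attains both suprema in (1). These derivations are infinite in general, and Theorem 15 shows that arithmetical conditions on finite ones cannot replace them. We have treated only call-by-value evaluation. It remains to identify useful classes of programs whose derivations have finite symbolic descriptions.

## Appendix A. Proofs of Lemma 4 and Theorem 5

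### A.1 Weighted Subject Reduction

Induction on derivations shows that we may enlarge the context, enlarge the outcome type, and shrink the intersection type assigned to a value.

We may also substitute a closed value $V$ with $\vdash V:\mathcal B$ for a variable of type $\mathcal B$, preserving type and weight. This is again an induction on derivations. At a Var rule for that variable, the required type is a subset of $\mathcal B$, and we shrink the type of $V$. All other rules commute with substitution.

We prove Lemma 4 by induction on $M$. Since $u\ne\mathsf{cut}$, no judgment of weight $u$ comes from Zero.

- For a choice, take the premises of the last rule.
- For $(\lambda x.N)W$, the rules @ and λ give $x:\mathcal B\vdash^vN:\mathtt b$ and $\vdash W:\mathcal B$, with $u\Leftarrow_{\mathtt{det}}v$. Substitute, and enlarge $\mathtt b$ to $\mathtt a$.
- For $\mathtt{let}\ x=V\ \mathtt{in}\ N$, the first premise comes from Val. So $u=u_k$ and $\vdash V:\mathcal B_k$ for some $k$. Substitute into the $k$-th remaining premise.
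- For a let whose first subterm is not a value, apply the induction hypothesis to the first premise and reuse the others. ∎

### A.2 From Derivations to Annotations

Starting at the root, apply Lemma 4 at every active non-leaf. An active leaf is typed with $\mathtt t$ by Val, so its weight is $\mathsf{end}$. This constructs an annotation.

For finite derivations we use reducibility. Write $M\models u$ if the closed term $M$ has a finite annotation with root weight $u$. Since the type equations are acyclic, we can define by induction on types:

- $\lambda x.M\models\mathcal A$ iff $E[M\{W/x\}]\models u$ for all $(\mathcal B\xrightarrow{u}\mathtt a)\in\mathcal A$, all $W\models\mathcal B$ and all $E\models\mathtt a$;
- $E\models\mathtt a$ iff $E[V]\models u$ for all $(u,\mathcal A)\in\mathtt a$ and all $V\models\mathcal A$.

Here values and evaluation contexts are closed. Let $\theta$ be a closing substitution with $\theta(x)\models\Gamma(x)$ for each $x$. We claim that $\Gamma\vdash V:\mathcal A$ implies $V\theta\models\mathcal A$, and that $\Gamma\vdash^uM:\mathtt a$ implies $E[M\theta]\models u$ for all $E\models\mathtt a$.

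The proof is by induction on the derivation. The cases Var, λ and Val follow from the definitions. For Zero, annotate only the root.

For @ and the choice rules, the induction hypothesis gives finite annotations of the finitely many reducts, and we add a root. In the case of @, this uses that $E\models\mathtt a$ implies $E\models\mathtt b$.

For let, put $E'=E[\mathtt{let}\ x=[\cdot]\ \mathtt{in}\ M\theta]$. If $V\models\mathcal B_k$, the reduct of $E'[V]$ satisfies $v_k$ by induction, so $E'[V]\models u_k$. Thus $E'\models\{(u_k,\mathcal B_k)\}_k$, and the induction hypothesis for the first premise gives $E'[N\theta]\models u$.

Finally, $[\cdot]\models\mathtt t$, so a finite tight derivation yields a finite annotation.

### A.3 From Annotations to Derivations

Fix an annotation $u$. As names, take the active nodes $h$ whose redex is an application, and write $M_h=E_h[V_hW_h]$. For a node $g$, a closed value $V$ and a closed evaluation context $E$, put

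$$\begin{aligned}
\mathcal A_g(V)&=\{h\succeq g\mid h\text{ is a name and }V_h=V\},\\
\mathtt a_g(E)&=\{(u(h),\mathcal A_h(V))\mid h\succeq g\text{ is active and }M_h=E[V]\text{ for a value }V\}.
\end{aligned}$$

Both sets shrink as $g$ moves down the tree. The name $h$ is defined by

$$h=\mathcal A_{h0}(W_h)\xrightarrow{u(h0)}\mathtt a_{h0}(E_h).$$

*Claim.* Let $u(g)$ be defined, and let $\theta$ substitute closed values for the free variables of $N$. Suppose $\Gamma(x)\supseteq\mathcal A_g(\theta(x))$ for each of these variables.

1. If $N$ is a value and $\mathcal A\subseteq\mathcal A_g(N\theta)$, then $\Gamma\vdash N:\mathcal A$.
2. If $M_g=E[N\theta]$ and $\mathtt a\supseteq\mathtt a_g(E)$, then $\Gamma\vdash^{u(g)}N:\mathtt a$.

We argue by induction on $N$, proving part 1 before part 2. The subterm relation is well-founded because numerals contain no choices.

In part 1, a variable is typed by Var. Let $N=\lambda x.L$ and $h\in\mathcal A$. Then $M_{h0}=E_h[L\theta']$, where $\theta'$ extends $\theta$ by $x\mapsto W_h$. Part 2 for $L$ at $h0$ gives exactly the premise that the λ rule requires for $h$.

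In part 2, use Zero if $g$ is inactive. Otherwise there are four cases.

- If $N$ is a value, then $(u(g),\mathcal A_g(N\theta))\in\mathtt a$. Use part 1 and Val.
- If $N=VW$, then $g$ is a name in $\mathcal A_g(V\theta)$. Part 1 gives $\Gamma\vdash V:\{g\}$ and $\Gamma\vdash W:\mathcal A_{g0}(W\theta)$. Since $\mathtt a_{g0}(E)\subseteq\mathtt a$, the rule @ applies.
- If $N$ is a choice, use part 2 for its branches at the children of $g$.
- If $N=\mathtt{let}\ x=L\ \mathtt{in}\ L'$, put $E'=E[\mathtt{let}\ x=[\cdot]\ \mathtt{in}\ L'\theta]$. Part 2 gives $\Gamma\vdash^{u(g)}L:\mathtt a_g(E')$. Each pair in this type comes from an active $h\succeq g$ with $M_h=E'[V]$, so $u(h)\Leftarrow_{\mathtt{det}}u(h0)$. Part 2 at $h0$, with $\theta$ extended by $x\mapsto V$, gives $\Gamma,x:\mathcal A_h(V)\vdash^{u(h0)}L':\mathtt a$. The let rule applies.

This proves the claim. Since $\mathtt a_\star([\cdot])\subseteq\mathtt t$, part 2 at the root gives a tight derivation.

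If the annotation is finite, there are finitely many names, all outcome types are finite, and every rule used has finitely many premises. The equation for a name mentions only its proper descendants, so the equations are acyclic. The derivation is therefore finite. ∎

## Appendix B. Proof of Theorem 16

*The least weight.* The runtime component of an annotation, extended by $\infty$, satisfies $\Phi w\le w$. It is therefore at least $\rho$. Conversely, finite branching lets Angel always choose a child minimising $\rho$. For this $\sigma$, the restriction of $\rho$ to $T_\sigma$ is a fixed point of $\Phi$ on $T_\sigma$. The derivation of Theorem 11 then has $w\le\rho(\star)$.

*The upper bound.* We use Spector's theorem [Spe61]: a monotone arithmetical operator on subsets of $\mathbb N$ has as its least fixed point the union of its stages below $\omega_1^{\mathrm{CK}}$.

For $X\subseteq T$, define an operator $\Theta_X$ on maps $g:T\to[0,\infty]$. Put $\Theta_Xg(h)=0$ if $h\in X$ or all children of $h$ lie in $X$. This includes all leaves. Otherwise put

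$$\Theta_Xg(h)=\begin{cases}1+C_\kappa(g(hi))_i&\text{if }\kappa\ne\oplus,\\[2pt] 1+\tfrac12\min\{g(h0)+\ell(h1),\ \ell(h0)+g(h1)\}&\text{if }\kappa=\oplus.\end{cases}$$

By finite branching, its least fixed point is $g_X=\sup_n\Theta_X^n(0)$. Let $\Psi(X)=\{h\mid g_X(h)<\infty\}$. This operator is monotone, because $g_X$ decreases as $X$ grows. It is arithmetical, because $T$ is computable and $\ell=\sup_ne_n$. Write its stages as $X_\xi=\Psi(\bigcup_{\eta<\xi}X_\eta)$ and its least fixed point as $X_\infty$.

First, *every $h\in X_\xi$ has $\rho(h)<\infty$, with ordinal part at most $\omega^\xi$.* We use induction on $\xi$. Let $Y=\bigcup_{\eta<\xi}X_\eta$, whose nodes have ordinal parts below $\omega^\xi$. Put $z(h)=(\omega^\xi,g_Y(h))$, read as $\infty$ when $g_Y(h)=\infty$, and let $w=\min(\rho,z)$. Clearly $\Phi w\le\rho$. We check that $\Phi w\le z$.

- If $h\in Y$ or all its children lie in $Y$, then $\rho(h)$ has ordinal part below $\omega^\xi$. So $\Phi w(h)\le\rho(h)\le z(h)$.
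- At any other node of kind different from $\oplus$, we have $\Phi w(h)\le\Phi z(h)=z(h)$.
- At any other node of kind $\oplus$, we may assume $g_Y(h)<\infty$. By symmetry, suppose $g_Y(h)=1+\frac12g_Y(h0)+\frac12\ell(h1)$. Lemma 8 gives $\rho(h1)=\ell(h1)$. Hence $\Phi w(h)\le1+\frac12z(h0)+\frac12\rho(h1)=z(h)$.

Thus $\Phi w\le w$, so $\rho\le z$, as required.

Second, *every $h$ with $\rho(h)<\infty$ lies in $X_\infty$.* We use induction on its ordinal part $\alpha$. Let $g$ be $0$ on $X_\infty$, the real part of $\rho$ at the remaining nodes of ordinal part $\alpha$, and $\infty$ elsewhere. We check that $\Theta_{X_\infty}g\le g$. It suffices to consider a node $h\notin X_\infty$ of ordinal part $\alpha$ that has a child outside $X_\infty$.

- For kinds $\mathtt{det}$ and $\mathtt{dem}$, we have $g(h)\ge1$. Each child either has smaller ordinal part, and so lies in $X_\infty$, or has ordinal part $\alpha$ and real part at most $g(h)-1$.
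- For kind $\mathtt{ang}$, a child minimising $\rho$ has ordinal part $\alpha$ and real part $g(h)-1$.
- For kind $\oplus$, the ordinal parts of the children have natural sum $\alpha$. A child outside $X_\infty$ has ordinal part $\alpha$, by induction. The other child therefore has ordinal part $0$, and there $\rho=\ell$. Taking real parts in $\rho(h)=\Phi\rho(h)$ gives the inequality.

Hence $g_{X_\infty}\le g$, and all nodes of ordinal part $\alpha$ lie in $\Psi(X_\infty)=X_\infty$.

By Spector's theorem, the root of a PAST term lies in $X_\xi$ for some recursive $\xi$. Its ordinal part is then at most $\omega^\xi<\omega_1^{\mathrm{CK}}$.

*The lower bound.* Suppose that all these ordinal parts lie below $\omega^\delta$, with $\delta$ recursive. The bound applies at every node with $\rho(h)<\infty$, since $M_h$ is then a finitary PAST term. So a finitary term is PAST iff some $w$ satisfies $\Phi w\le w$ and $w(\star)<\infty$, with all ordinal parts below $\omega^\delta$.

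Cantor normal forms give a presentation of $\omega^\delta$ in which order and natural sum are computable. The existence of such a $w$ is therefore a $\Sigma^1_1$ condition. This contradicts the $\Pi^1_1$-hardness in Theorem 15. ∎
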